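\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lam}{\Lambda}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Ordinary convergence of a variationally improved mass expansion
and the exact Gross--Neveu mass gap}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For asymptotically free theories, the variationally improved mass expansion was shown by Kneur and Reynaud to be Borel convergent at negative trial mass, with model renormalon coefficients. We obtain ordinary convergence at positive trial mass by an order-dependent change of the expansion variable. For the actual $\MS$ series of the Gross--Neveu model through order $1/N$, we prove that the approximants of order $K$ converge to the exact mass gap with error $O(e^{-c\sqrt K})$. This holds for every value of the coupling and a half-line of trial masses. The exact vacuum energy is recovered to the same order in $1/N$, although its series has both infrared and ultraviolet renormalons. By contrast, the $1/N$ term of renormalization group optimized perturbation theory diverges factorially. The underlying convergence criterion is model independent, and the power of $K$ in its error exponent is optimal.
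\end{abstract}

\section{Introduction}

Variational reorganizations of perturbation theory aim to compute the mass gap and order parameters of a massless asymptotically free theory (AFT) from the Feynman graphs of the massive one. A proof that they do so has to deal with three difficulties:\\
$(i)$ the coefficients grow factorially, and renormalons can lie on both halves of the real Borel axis \cite{Beneke};\\
$(ii)$ the chiral limit lies at infinite effective coupling, where the individual terms of the series are singular;\\
$(iii)$ a convergent sequence of approximants may still have the wrong limit.

For the anharmonic oscillator the corresponding questions are settled. There the delta-expansion (DE) is an order-dependent mapping \cite{SZ}, and it converges to the exact levels \cite{DJ,GKS}. A version compatible with renormalization was built in \cite{AGIKN}. Kneur and Reynaud \cite{KR} studied its large orders, taking for the coefficients the leading infrared renormalon behaviour. They found that it still diverges, but is Borel convergent when the trial mass has negative real part. Their longer paper \cite{KR2} also proposes non-linear interpolations aimed at direct convergence, and makes numerical comparisons with the Gross--Neveu (GN) model \cite{GN}. The method later developed into renormalization group optimized perturbation theory (RGOPT) \cite{KN}. This is exact at $N=\infty$ and accurate to about a percent at two loops, but its convergence was left open in \cite{KN}. Renormalon series at finite coupling have also been treated by Pad\'e approximants \cite{Maxwell}, conformal maps of the Borel plane \cite{CF} and order-dependent scales \cite{VV}. We know of no earlier proof that a variational expansion of a renormalizable AFT reaches the exact mass gap once renormalons are present.

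Here we give such a proof for the $O(2N)$ GN model through order $1/N$, the first order at which renormalons occur. The exact values to be reproduced are
\begin{equation}
\frac{M}{\Lam}=\frac{(4e)^\Delta}{\Gamma(1-\Delta)},\qquad
E=-\frac{M^2}{8}\cot\pi\Delta,\qquad \Delta\equiv\frac1{2N-2},
\label{exact}
\end{equation}
where $\Lam=\Lam_{\MS}$. The mass gap is from \cite{FNW}, and the vacuum energy is due to Al.~Zamolodchikov, as quoted in \cite{AGIKN}. We keep the interpolating Lagrangian of \cite{KR} and change only the variable in which it is expanded.

Sections 2 and 3 derive the series for $M$ and $E$ to all orders in the coupling. Section 4 shows that the linear DE fails, in the form of \cite{KR} and in that of \cite{KN}. Section 5 proves a general convergence criterion and its optimality, and applies it to the generic AFT of \cite{KR}. Section 6 verifies the criterion in the GN model and gives the main results, Eqs.~(\ref{mainM}) and (\ref{mainE}).

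\section{Interpolated mass gap at large $N$}

Take $N$ Dirac fermions with mass $m$ and interaction $\frac12g^2(\bar\psi\psi)^2$, renormalized in the $\MS$ scheme at scale $\mu$. Put $\lambda=(N-1)g^2/\pi$ and $\Lam_0=\mu e^{-1/\lambda}$. The leading potential of the auxiliary field is
\begin{equation}
V_0(\sigma)=\frac N{2\pi}\Big[\sigma^2\Big(\ln\frac\sigma{\Lam_0}-\frac12\Big)-\frac{2m\sigma}\lambda\Big].
\label{V0}
\end{equation}
We omit a field-independent term proportional to $m^2$. This makes the vacuum energy renormalization group (RG) invariant and does not affect the chiral limit. The minimum is at $\sigma=\Lam_0e^F$, where $Fe^F=m/(\lambda\Lam_0)$ defines the Lambert function used in \cite{KR}.

The DE is generated by the substitution
\begin{equation}
m\to(1-\delta)\,m,\qquad \lambda\to\delta\lambda ,
\label{subst}
\end{equation}
after which $m$ is a trial mass. In terms of
\[
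y=\frac{1-\delta}{\lambda\delta},\qquad \kappa=\frac m{\Lam_0},
\]
it gives
\begin{equation}
Fe^F=\kappa\,ye^y,\qquad \sigma=\frac{m\,y}F,\qquad \delta\lambda=\frac1{y+1/\lambda}.
\label{Fy}
\end{equation}
Perturbation theory is the expansion at $y=\infty$, and the chiral limit is $y=0$. For $\kappa=1$ one has simply $F=y$ and $\sigma=\Lam_0$.

Let $\kappa\ge1$, and define $y_\kappa\in(0,1]$ by $\kappa y_\kappa e^{-y_\kappa}=1/e$. We need three properties of $F(y)$:\\
(a) $F$ is holomorphic off $(-\infty,-y_\kappa]$, and its only zero there is a simple one at $y=0$;\\
(b) $1+F\neq0$ there, and $\arg(1+F)$ lies between $0$ and $\arg(y+y_\kappa)$;\\
(c) $F-y$ is holomorphic at $y=\infty$.

To prove them, recall that $\Psi(y)=y+\ln y$ maps the upper half-plane conformally onto the upper half-plane slit along $\{x+i\pi:x\le-1\}$. Translation by $\ln\kappa\ge0$ maps this slit domain into itself. Hence $F=\Psi^{-1}(\Psi(y)+\ln\kappa)$ maps the upper half-plane into itself. Its boundary values for $y>-y_\kappa$ are real, increasing and larger than $-1$, with $F(0)=0$ and $F'(0)=\kappa$. Schwarz reflection gives (a). The bounded harmonic function $\arg(1+F)-\arg(y+y_\kappa)$ has non-positive boundary values on the real axis, which gives (b). Finally (c) follows from the implicit function theorem applied to $F-y+\ln(F/y)=\ln\kappa$.

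\section{Pole mass and vacuum energy at order $1/N$}

The graphs of this order are well known \cite{FNW,KR3}. We need them for arbitrary $m$ and in the $\MS$ scheme. The inverse $\sigma$ propagator at Euclidean momentum $q$ is $(N/\pi)(F+G)$, where
\[
q=2\sigma\sinh\theta,\qquad G=\theta\coth\theta,\qquad
\frac{d^2q}{(2\pi)^2}=\frac{\sigma^2}\pi\sinh2\theta\,d\theta .
\]
We cut off this propagator at $q=Q$, that is at $\theta=\Theta$. We write $L=\ln(Q/\Lam_0)$ and drop inverse powers of $Q$. The counterterms multiply $\Lam_0$ and $m/\lambda$ in (\ref{V0}) by $1+\Delta a_c$ and $1+\Delta b_c$.

On the mass shell $p^2=-\sigma^2$, the fermion factor $(2\sigma-p\cdot q/\sigma)/(q^2+2p\cdot q)$ in the self-energy has angular average $(\coth\theta-1)/2\sigma$. The tadpole shifts $\sigma$ by $-V_1'/V_0''$, where $V_1=\frac12\int d^2q\,(2\pi)^{-2}\ln(F+G)$. At fixed $q$ one has $\sigma\partial_\sigma(F+G)=2\theta/\sinh2\theta$. Therefore $M=\sigma(1+\Delta r)$ with
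\begin{equation}
r=-\int_0^\Theta\frac{(1+e^{-2\theta})\,d\theta}{F+G}
-\frac2{1+F}\int_0^\Theta\frac{\theta\,d\theta}{F+G}+\frac{a_c+b_cF}{1+F}.
\label{rbare}
\end{equation}
Using $s=G(\theta)\in[1,\infty)$ as variable, define
\[
I(F)=\int_1^\infty\frac{\rho_I\,ds}{F+s},\qquad J(F)=\int_1^\infty\frac{\rho_J\,ds}{F+s},
\]
with the integrable densities
\begin{equation}
\begin{aligned}
\rho_I&=\frac{1+e^{-2\theta}}{G'(\theta)}-1=(4s-1)e^{-2s}+O(s^2e^{-4s}),\\
\rho_J&=\frac{\tanh\theta}{G'(\theta)}-1=(4s-4)e^{-2s}+O(s^2e^{-4s}).
\end{aligned}
\label{rho}
\end{equation}
The first integral in (\ref{rbare}) equals $\ln\frac L{1+F}+I$. Since $\theta=G\tanh\theta$, the second equals $L-F-\ln2-F(\ln\frac L{1+F}+J)$. The cutoff dependence is cancelled by the mass-independent choice
\[
a_c=2L+\ln(\lambda L)+a(\lambda),\qquad b_c=-2-\ln(\lambda L)+b(\lambda),
\]
where the power series $a$ and $b$ specify the scheme. With $\ell=\ln[\lambda(1+F)]$ we obtain
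\begin{equation}
r=\frac{(1-F)\,\ell+2\ln2+a+bF+2FJ(F)}{1+F}-I(F).
\label{r}
\end{equation}

To find $a$ and $b$, write the $\MS$ RG equations as
\[
\mu\frac{d\lambda}{d\mu}=-\lambda^2[1-\Delta\hat\beta(\lambda)],\qquad
\mu\frac{d\ln m}{d\mu}=-\lambda[1+\Delta\hat\gamma(\lambda)],\qquad\hat\beta(0)=0 .
\]
In $2+\epsilon$ dimensions the first acquires only the extra term $\epsilon\lambda$. At the resulting fixed point, $\sigma$ and $\sigma^2$ have dimensions $1-\Delta\epsilon[\hat\beta(\epsilon)+\hat\gamma(\epsilon)]$ and $2+\Delta\epsilon^2\hat\beta'(\epsilon)$. The known $1/N$ exponents, collected in Eqs.~(2.44)--(2.47) of \cite{FGKT}, thus state that
\[
\hat\beta'=\hat\beta+\hat\gamma=\omega(\lambda)\equiv
\frac{\Gamma(2+\lambda)}{\Gamma(1-\frac\lambda2)\,\Gamma(2+\frac\lambda2)\,\Gamma(1+\frac\lambda2)^2}.
\]
RG invariance of $M$ requires that $\Lam_0[1+\Delta(a+\ln\lambda)]$ and $(m/\lambda)[1+\Delta(b-\ln\lambda)]$ do not depend on $\mu$. This means
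\begin{equation}
a'=\frac{\hat\beta-\lambda}{\lambda^2},\qquad b'=\frac{1-\omega}\lambda .
\label{ab}
\end{equation}
The poles of $\omega$ are at $-3,-5,\dots$, so $a$ and $b$ are holomorphic off $(-\infty,-3]$.

The integration constants follow from the absence of a one-loop correction to $M=m$ at $m=\mu$ \cite{KN}. At that point $F=1/\lambda$, and
\[
I=\frac3{2F}-\frac{\pi^2/6+1/4}{F^2}+\cdots,\qquad J=\frac{1-\ln2}F-\frac1{2F^2}+\cdots .
\]
One finds $a=1+\lambda/4+\cdots$ and $b=-\lambda/2+\lambda^2/8+\cdots$. Eq.~(\ref{r}) then predicts $r=(\pi^2/6-3/8)\lambda^2+\cdots$ at $m=\mu$. This agrees with the two-loop constant in Eq.~(2.12) of \cite{KN}, which was not used as input.

The conventional scale behaves as $\Lam\sim\Lam_0(\lambda/2)^\Delta$ for $\lambda\to0$, so
\[
\Lam=\Lam_0\,[1+\Delta(a-1+\ln(\lambda/2))].
\]
Also $I(0)=\lim[\int_0^\Theta(1-e^{-2\theta})d\theta/\theta-\ln\Theta]=\gamma_E+\ln2$. Hence
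\begin{equation}
r|_{F=0}=a+\ln2\lambda-\gamma_E,\qquad
\frac M\Lam\Big|_{F=0}=1+\Delta(1+2\ln2-\gamma_E),
\label{M0}
\end{equation}
in agreement with (\ref{exact}).

For the vacuum energy we subtract from $V_1$ its massless perturbative value, which vanishes in dimensional regularization. It is obtained by replacing $G$ with $\ln(q/\sigma)$. We take $\im F>0$ to avoid its Landau singularity; this choice does not affect the series in $1/F$. Put
\[
\chi(s)=\sinh^2\theta-\tfrac14e^{2s}+s+\tfrac12=(\tfrac14+s-2s^2)e^{-2s}+\cdots ,
\]
and integrate both logarithms by parts. With $X=\ln(Q/\sigma)$, the terms at the cutoff combine into $\frac14\int_X^{G(\Theta)}(e^{2X}-e^{2s})\,ds/(F+s)$, which tends to zero. There remains
\[
V_1=\frac{\sigma^2}{2\pi}\Big[L-F-1+\Big(\frac12-F\Big)\ln\frac L{1+F}+U(F)\Big],
\]
\begin{equation}
U(F)=\frac14\int_{-\infty}^1\frac{e^{2s}\,ds}{F+s}-\int_1^\infty\frac{\chi(s)\,ds}{F+s}.
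\label{U}
\end{equation}
We add $V_0=-N\sigma^2(1+2F)/4\pi$ and the counterterm $-\sigma^2(a_c+2b_cF)/4\pi$. The cutoff cancels again, leaving
\begin{equation}
E=-\frac{\sigma^2}{8\pi\Delta}\,(1+2F+2\Delta\, r_E),\qquad
r_E=(1-2F)\,\ell+3+a+2bF-2U .
\label{E}
\end{equation}
At $F=i0^+$, the identity $G'/G=1/\theta-2/\sinh2\theta$ gives, with $S=G(\Theta)$,
\begin{align*}
U+\frac{i\pi}4&=\lim_{\Theta\to\infty}\Big[\frac{{\rm Ei}(2S)}4-\int_0^\Theta\frac{\sinh^2\theta}\theta\,d\theta+\ln\cosh\Theta-S+1-\frac{\ln S}2\Big]\\
&=\tfrac12(3+\gamma_E-\ln2).
\end{align*}
Here we used $S-\Theta\sim2\Theta e^{-2\Theta}$. Thus $r_E=r+i\pi/2$ in the chiral limit, and
\begin{equation}
E|_{F=i0^+}=-\frac{M^2}8\Big(\frac1{\pi\Delta}+i\Big)
\label{E0}
\end{equation}
to this order. The real part agrees with (\ref{exact}). An imaginary term of the same kind is known for the free energy at finite density \cite{MMR}.

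The tails $e^{-2s}$ of $\rho_I$, $\rho_J$ and $\chi$ produce ultraviolet renormalons. The mass has no infrared renormalon, in accordance with \cite{KR3}. The first integral in (\ref{U}) does have one. The series for $E$ is therefore not Borel summable for either sign of $F$.

\section{Large orders of the linear expansion}

Consider first the series of \cite{KR}, Eq.~(12) there, with their RG exponent $A=1$ and their coefficients $d_{n+1}=(2b_0)^nn!$. With their small contour around $v=Fe^F=0$, and their mass parameter $m''$, it reads
\[
1+\frac1{2b_0}\sum_{n\ge1}(n-1)!\,\phi_n,\qquad
\phi_n=\oint\frac{dv}{2\pi i}\,\frac{e^{v/m''}}{F^{n+1}} .
\]
Changing variable from $v$ to $F$ shows that $\sum_{n\ge0}\phi_nt^n=(1+t)e^t\exp(te^t/m'')$. For $\re m''<0$ the Borel sum is therefore exactly
\begin{equation}
1+\frac1{2b_0}\int_0^\infty\frac{dt}t\Big[(1+t)\,e^{te^t/m''}-e^{-t}\Big]
=1+\frac{\ln(-m'')}{2b_0},
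\label{KRsum}
\end{equation}
where we substituted $v=te^t$ in the first term. This confirms the Borel convergence found in \cite{KR}. It also shows that the sum has no chiral limit $m''\to0$. The finite limit stated there was inferred from an asymptotic form of the integrand.

We turn to the true GN series. Let $T_K$ denote truncation at order $\delta^K$ after (\ref{subst}), followed by $\delta=1$. Summing a geometric series gives
\begin{equation}
T_K\,\frac1{y+s}=\frac{1-(1-\lambda s)^K}s .
\label{TK}
\end{equation}
Take $\kappa=1$, where the leading order is exact. Since $m\partial_m\sigma=\sigma F/(1+F)$, the sensitivity to the trial mass is $m\partial_mT_K\sigma=\Lam_0(1-\lambda)^K$. It vanishes at the RGOPT point $\lambda=1$ of \cite{KN}. Write $r_K=T_Kr$. We claim that {\em for every real or complex sequence $\lambda=\lambda_K$ along which this sensitivity tends to zero,}
\begin{equation}
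r_K=-2\,e^{-2/\lambda}\Big(-\frac\lambda2\Big)^KK!\;[1+o(1)],\qquad |r_K|^{1/K}\to\infty .
\label{nogo}
\end{equation}

Indeed, the assumption implies $|1-\lambda|<1$ for large $K$, and $Z\equiv K|\lambda|\to\infty$. The right side of the first formula has modulus $(Z/2e)^Ke^{o(K)}$, so terms of size $O((Z/8)^K)$ may be neglected. The terms of (\ref{r}) without $I$ or $J$ are holomorphic and uniformly bounded for $|\delta|\le\frac12$, and contribute $O(2^K)$. By (\ref{TK}) the others give
\[
\int_1^\infty ds\,\Big[2\rho_J\,\frac{(1-\lambda)^K-(1-\lambda s)^K}{s-1}-\rho_I\,\frac{1-(1-\lambda s)^K}s\Big].
\]
For $s\le K/10$ we have $|1-\lambda s|\le Z/9$, so this region is negligible. For $s>K/10$ only the terms containing $(1-\lambda s)^K$ matter. By (\ref{rho}) their coefficient is $-(4+1/s)e^{-2s}+O(se^{-4s})$. The last term contributes at most $(Z/4e)^Ke^{o(K)}$. In the first we shift the path to $s=1/\lambda+t$, $t\ge K/10$. On the connecting segment again $|1-\lambda s|\le Z/9$. We are left with
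\[
-e^{-2/\lambda}(-\lambda)^K\int_{K/10}^\infty[4+O(1/K)]\,t^Ke^{-2t}\,dt,
\]
which proves (\ref{nogo}).

Optimizing at finite $N$ before expanding in $\Delta$ does not help. At fixed $K$, with the two-loop $\Lam$ of \cite{KN}, the ratio $T_KM/\Lam=\Phi_0+\Delta\Phi_1+\cdots$ is analytic near $(\kappa,\lambda,\Delta)=(1,1,0)$. On any branch of stationary points tending to $\kappa=\lambda=1$ one has $\nabla\Phi_0=O(\Delta)$. The \L ojasiewicz inequality, $|\Phi_0-1|^\vartheta\le{\rm const}\,|\nabla\Phi_0|$ for some $\vartheta<1$, then gives $\Phi_0=1+o(\Delta)$. The optimized ratio is thus
\[
1+\Delta\,(r_K+\ln2)+o(\Delta).
\]
More loops in $\Lam$ change this coefficient only by a bounded amount, by (\ref{ab}). The first values are $r_1=1$ and $r_2=\pi^2/6-3/8$. They reproduce Eq.~(4.6) of \cite{KN} and the entry $1.0099$ for $N=100$ in its Table~I. Eq.~(\ref{nogo}) shows that this sequence of $1/N$ coefficients eventually diverges factorially.

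\section{Convergence of the remapped expansion}

For $1<\alpha\le2$ and $\eta\ge0$ let
\[
D=\{w:\ |\arg w|<\alpha\pi/2,\ \ \re w^{1/\alpha}>\eta\}.
\]
For $\alpha=2$ and $\eta>0$ this is the exterior of a parabola around the negative axis. Suppose that $f$ is holomorphic in $D$, and that there are constants $C_0,h$ with
\begin{equation}
\Big|f(w)-\sum_{n<k}f_nw^{-n}\Big|\le C_0\,h^kk!\,|w|^{-k}
\qquad(w\in D,\ k\ge0).
\label{G}
\end{equation}
To approximate $f(w_0)$ at order $K$, substitute
\begin{equation}
w=\frac KR\;\frac{(1-z)^\alpha\,e^{(2-\alpha)(z-1)}}z
\label{map}
\end{equation}
into the series and expand through $z^K$. Then evaluate at the point $z_0=1-(Rw_0/K)^{1/\alpha}+\cdots$ that corresponds to $w_0$. The result $S_K$ is a linear combination of $f_0,\dots,f_K$.

This is an order-dependent mapping in the sense of \cite{SZ}, and the contour argument below adapts that of \cite{GKS}. The exponential factor in (\ref{map}) lets us work in $D$ alone, without analyticity in a full cut plane. We shall prove that {\em for each $w_0\in D$ and all sufficiently small $R>0$ there is $c>0$ with}
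\begin{equation}
S_K-f(w_0)=O\big(\exp(-cK^{1-1/\alpha})\big).
\label{conv}
\end{equation}

We first find a region of the $z$ plane that is mapped into $D$. Put $\tau=(R/K)^{1/\alpha}$. Then $w^{1/\alpha}=\xi(z)/\tau$, where
\[
\xi(z)=(z^{-1/2}-z^{1/2})\,(z^{-1/2}e^{z-1})^{2/\alpha-1}.
\]
Let $z=xe^{i\phi}$ with $\pi/4\le x<1$ and $0\le\phi\le\pi/2$. The first factor has real part at least $(1-x)\cos(\phi/2)$ and argument in $(-\pi/2,-\phi/2]$. The second has argument $(2/\alpha-1)(x\sin\phi-\phi/2)\in[0,\phi/2]$, so it turns the first towards the positive axis. Hence
\[
\re\xi\ge(1-x)\cos(\phi/2)\,e^{x\cos\phi-1},
\]
and likewise for negative $\phi$.

Choose $0<\nu<1$ and $\eta'$ with $\eta/\nu<\eta'<\re w_0^{1/\alpha}$. There are then $x_1<1$ and $\phi_0\in(0,\pi/2]$ such that $\re\xi\ge\nu(1-x)$ for $x_1\le x<1$ and $|\phi|\le\phi_0$. For $x\le x_1$ the modulus $|\xi|$ is bounded below, and $|\arg\xi|\le\pi/3$ once $\phi_0$ is small enough. For large $K$, therefore, (\ref{map}) sends the sector
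\[
\Sigma=\{0<|z|\le\varrho,\ |\arg z|\le\phi_0\},\qquad\varrho=1-\eta'\tau,
\]
into $D$. The point $z_0$ is interior to $\Sigma$ and stays away from its two radii. Moreover $\varrho-|z_0|\ge c_1\tau$ for any fixed $0<c_1<\re w_0^{1/\alpha}-\eta'$.

Next let $P(z)=\sum_{n\le K}f_nw(z)^{-n}$. It is holomorphic in the unit disc, and $S_K$ is its Taylor polynomial at $z_0$. Apply Cauchy's remainder formula to $P$ on $|z|=\varrho$. Apply Cauchy's formula on $\partial\Sigma$ to $(f-P)/z^{K+1}$, which is bounded by (\ref{G}). Adding the two gives
\begin{equation}
f(w_0)-S_K=\frac1{2\pi i}\Big[\int_{\Gamma_1}f+\int_{\Gamma_2}P+\int_{\Gamma_3}(f-P)\Big]
\Big(\frac{z_0}z\Big)^{K+1}\frac{dz}{z-z_0}.
\label{rem}
\end{equation}
Here $\Gamma_1$ is the arc of $\Sigma$, $\Gamma_2$ is the rest of the circle, and $\Gamma_3$ consists of the two radii.

On $\Gamma_1$ we have $|f|\le C_0$. On $\Gamma_2$ and $\Gamma_3$ we have $|1-z|\ge\sin\phi_0$. So $|zw|\ge hK$ there, provided $R\le\sin^2\phi_0/(e^2h)$. Letting $w\to\infty$ in (\ref{G}) shows that $|f_n|\le C_0h^nn!$. Consequently
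\[
|P|\le C_0\sum_{n\le K}\frac{n!}{K^n}\le C_0(K+1)\ \text{ on }\Gamma_2,\qquad
\frac{|f-P|}{|z|^{K+1}}\le C_0\frac{(K+1)!}{K^{K+1}}\ \text{ on }\Gamma_3 .
\]
Thus (\ref{rem}) is $O(K\tau^{-1}e^{-c_1\tau K})+O(K^{1/2}e^{-K})$. This proves (\ref{conv}) for every $c<c_1R^{1/\alpha}$.

If $\eta=0$, the vertex of $D$ can be reached too. Take $w_0=K^{-\gamma}$ with $0<\gamma<\alpha-1$, $\nu=\frac12$ and $\eta'=\frac12w_0^{1/\alpha}$. The same estimates hold with $\tau K^{-\gamma/\alpha}$ in place of $\tau$. Hence $S_K\to f(0^+)$ whenever this limit exists.

The following elementary bound will be used twice. Suppose that $u$ is holomorphic for $l<|w|\le\infty$, and that $|u|\le1$ both there and on $D$. Then
\begin{equation}
\Big|u(w)-\sum_{n<k}u_nw^{-n}\Big|\le3\,\Big(\frac{2l}{|w|}\Big)^k\qquad(w\in D).
\label{slice}
\end{equation}
Indeed $|u_n|\le l^n$. For $|w|\ge2l$ one sums the tail of the series. For $|w|<2l$ one bounds $u$ and the $k$ terms separately.

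We now show that {\em under (\ref{G}), no rule based on $f_0,\dots,f_K$ can guarantee a higher power of $K$ in (\ref{conv})}. The Schwarz--Christoffel map $w=(1-\zeta)^\alpha(1+\zeta)^{2-\alpha}/4\zeta$ takes the unit disc onto the sphere slit from $0$ along $\arg w=\pm\alpha\pi/2$. The slits have length at most $1$. By Schwarz's lemma the inverse obeys $|\zeta(w)|\le\min(1,1/|w|)$. With $h'=h/2e$, set
\[
u(w)=\prod_{j=1}^{K+1}\zeta\Big(\frac w{h'j}\Big).
\]
Its coefficients $u_0,\dots,u_K$ vanish, and $|u|\le h'^kk!\,|w|^{-k}$ for $k\le K+1$. For larger $k$ use (\ref{slice}) with $l=h'(K+1)$ and $k^k\le e^kk!$. It follows that the two functions $\pm C_0u/3$ satisfy (\ref{G}) and have the same first $K+1$ coefficients. Since $\zeta(w_0/h'j)=1-O(j^{-1/\alpha})$, their values at $w_0$ differ by at least $\exp(-c'K^{1-1/\alpha})$ for some $c'$. Any rule errs by at least half of this on one of them.

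As a first application, take the generic AFT of \cite{KR}, with arbitrary RG parameters $A,B,C$:
\[
M=2^{-C}\hat m\,F^{-A}(C+F)^{-B}\sum_{n\ge0}d_n(2b_0F)^{-n}.
\]
The prefactor is kept unexpanded. Assume that ${\cal B}(t)=\sum d_{n+1}(2b_0)^{-n-1}t^n/n!$ is holomorphic near $0$ and for $\im t<0$. Assume also that it grows more slowly than any exponential in closed subsectors of that half-plane. This allows arbitrary singularities on both halves of the real axis, and includes the case ${\cal B}\propto1/(1-t)$ of \cite{KR}.

Put $w=-iF$, take any $1<\alpha<2$, and let $f_+=d_0+\int e^{-Ft}{\cal B}(t)\,dt$ along the ray $\arg t=-(\pi+\arg w)/2$. On this ray $\re Ft\ge|Ft|\cos(\alpha\pi/4)$. Integration by parts expresses the remainder in (\ref{G}) as $F^{1-k}\int e^{-Ft}{\cal B}^{(k-1)}dt$. Cauchy's estimate for ${\cal B}^{(k-1)}$ then proves (\ref{G}) for every $\eta>0$.

So $S_K\to f_+$ for every real $F\ne0$. At negative $F$ this turns the Borel sum of \cite{KR}, Eq.~(19) there, into an ordinary limit. At positive $F$, however small the mass, $\re S_K$ converges to the principal value sum. If $f_+$ is bounded near $F=0$ in the sector and has a limit there, then (\ref{G}) holds with $\eta=0$ and larger constants. The choice $w_0=K^{-\gamma}$ then gives the chiral limit. Complex variational parameters were used for tunnelling series in \cite{HK}.

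\section{Convergence to the exact mass gap and vacuum energy}

In the GN model through order $1/N$, condition (\ref{G}) can be proved. Fix any $\lambda>0$ and any trial mass $m\ge\Lam_0$. Make the substitution (\ref{subst}) and set
\begin{equation}
w=e^{-i\varphi}(1+y),\qquad w_0=e^{-i\varphi},
\label{w}
\end{equation}
so that $w_0$ is the chiral limit. For the mass we take $\varphi=0$ and $\alpha=2$. For the energy we take $\varphi=\pi/4$ and any $1<\alpha<3/2$. We also drop from $\sigma^2(1+2F)$ in (\ref{E}) the term $2m^2y$, which contains its pole at $\delta=0$ and vanishes at $\delta=1$.

Since $1/w=e^{i\varphi}\lambda\delta/(1-\delta+\lambda\delta)$, the approximants $M_K$ and $E_K$ use only perturbation theory through order $\delta^K$. They are defined for every $N$. The weights in $S_K$ do not depend on $N$, so each order in $\Delta$ can be treated separately.

Let $y_*=\min(y_\kappa,1/\lambda)$, and choose $\eta$ with
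\begin{equation}
(1-y_*)^{1/\alpha}\cos(\varphi/\alpha)<\eta<\cos(\varphi/\alpha).
\label{eta}
\end{equation}
Then $w_0\in D$. In the $y$ plane the closure $\bar D$ misses the cut $(-\infty,-y_*]$, and its distance from the cut tends to infinity with $|y|$. By (\ref{Fy}), (\ref{ab}) and (a)--(c), the functions
\[
\sigma,\quad\frac1{1+F},\quad\ell,\quad F\ell,\quad a(\delta\lambda),\quad F\,b(\delta\lambda),\quad
\sigma^2(1+2F)-2m^2y
\]
are holomorphic and bounded on $D$ and near $w=\infty$. Here $\ell=\ln[(1+F)/(y+1/\lambda)]$. Moreover $|F+s|$ is bounded below on $D$, uniformly for $s\ge1$. This follows from (b) on compact parts of $\bar D$, and from (c) at infinity.

The infrared integral in (\ref{U}) needs one more step. Let $\phi_1=\alpha\pi/2-\pi/4<\pi/2$. For $y\in\bar D$ with $\im y<0$, write $\arg(1+y)=x-\phi_1$ with $0<x<\phi_1$. Then (\ref{eta}) gives
\[
|1+y|\,\sin^\alpha(x/\alpha)>(1-y_*)\sin^\alpha(\phi_1/\alpha).
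\]
The function $\sin x/\sin^\alpha(x/\alpha)$ decreases, since its logarithmic derivative is $\cot x-\cot(x/\alpha)<0$. Hence $|1+y|\sin x>(1-y_*)\sin\phi_1$, which says that $\arg(y+y_*)>-\phi_1$. By (b), $\arg(1+F)>-\phi_1$ throughout $\bar D$.

Now rotate the path of the infrared integral to $s=1-te^{-i\psi}$, $t\ge0$, with $\phi_1<\psi<\pi/2$. For $\im F>0$ its value is unchanged. On the new path $e^{2s}$ still decays exponentially, and $|F+s|$ is bounded below on all of $D$. This continues $U$ to $D$, with the value $U(i0^+)$ at $w_0$.

The coefficients of $\Delta^0$ and $\Delta^1$ in $M$ and in $\Delta\cdot E$ are thus finite sums of terms
\[
u(w)\qquad\text{and}\qquad u(w)\int\frac{\rho(s)\,ds}{F+s}.
\]
Here $u$ is bounded and holomorphic on $D$ and for $l_0<|w|\le\infty$, and $\rho$ is integrable with exponential decay. By (c), $|F+s|\ge1$ for $|w|>l_0+|s|$ if $l_0$ is large enough. Apply (\ref{slice}) to $u/(F+s)$ with $l=l_0+|s|$ and integrate over $s$. Since
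\[
\int|\rho(s)\,ds|\;2^k(l_0+|s|)^k\le{\rm const}\cdot h^kk!
\]
for some $h$, this proves (\ref{G}). The $f_n$ obtained in this way are the perturbative coefficients, because perturbation theory is the expansion of the same integrands.

We can now combine (\ref{conv}) with (\ref{M0}) and (\ref{E0}). {\em For every $\lambda>0$, every $m\ge\Lam_0$ and all sufficiently small $R$, as $K\to\infty$,}
\begin{align}
\frac{M_K}\Lam&\longrightarrow1+\Delta\,(1+2\ln2-\gamma_E),
\label{mainM}\\
-\frac{8\pi\Delta\,\re E_K}{\Lam^2}&\longrightarrow1+2\Delta\,(1+2\ln2-\gamma_E),
\label{mainE}
\end{align}
{\em in the sense that the coefficients of $\Delta^0$ and $\Delta^1$ converge. Their errors are $O(e^{-c\sqrt K})$ for the mass and $O(\exp(-cK^{1-1/\alpha}))$ for the energy.} The right sides are the expansions of the exact results (\ref{exact}). They depend neither on the trial mass nor on the renormalization scale, so no optimization is needed.

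The prescription is simplest at the RGOPT point $m=\Lam_0$, $\lambda=1$, where $w=1/\delta$. For the mass it amounts to re-expanding the divergent series of section 4 with
\begin{equation}
\delta=\frac RK\,\frac z{(1-z)^2}.
\label{simple}
\end{equation}
The constants are explicit in this case. Since $y_*=1$, $\eta$ can be arbitrarily small, and (\ref{rho}) allows any $h>1$. In section 5 one may take $\phi_0=\pi/2$ and $\nu=1/\sqrt2$, and then $|zw|\ge K/R$ on $\Gamma_2$ and $\Gamma_3$. So (\ref{mainM}) holds for every $0<R<1$, with any $c<\sqrt R$.

\section{Discussion}

The interpolation (\ref{subst}) makes the effective coupling $1/F$ behave as $\delta/(1-\delta)$. In the language of order-dependent mappings this is the borderline exponent $\alpha=1$, whereas the oscillator has $\alpha=3/2$. At the borderline, losing the dependence on the trial mass requires $K|\lambda|\to\infty$, while controlling the renormalon requires $K|\lambda|$ to stay bounded. Eq.~(\ref{nogo}) expresses this conflict, and raising $\alpha$ above $1$ removes it.

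Compared with \cite{KR}, Borel convergence has become ordinary convergence with an error bound. The trial mass is positive, and ultraviolet as well as infrared renormalons are allowed. In the GN model the coefficients are the true ones and the limit is the exact one. Difficulties $(i)$--$(iii)$ are thus all overcome at this order in $1/N$.

Three limitations remain. First, our GN statements, including the divergence (\ref{nogo}), concern the first two terms of the $1/N$ expansion. At finite $N$, or in QCD, convergence is conditional on (\ref{G}), which we have not proved there. Second, when infrared renormalons are present the method returns a lateral sum. That its real part is the physical value was checked above for the GN vacuum energy, but other quantities may need further non-perturbative terms. Third, the optimality of the rate refers to the class (\ref{G}). More analytic information about a given observable could allow faster convergence.

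\end{document}
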